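\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Finding Schur Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schur's theorem guarantees a monochromatic solution of $a+b=c$ in every $k$-coloring of a long enough interval. How many numbers must be inspected to find one? We show that the answer depends exponentially on the use of randomness. Every deterministic procedure inspects $2^{\Omega(\sqrt k)}$ numbers, however long the interval is. In contrast, a randomized procedure succeeds after $k^{O(1)}$ inspections of numbers with $k^{O(1)}$ digits. No such shortcut exists for the Ramsey theorem from which Schur's theorem is usually derived. It follows that resolution proofs of any upper bound on the $k$th Schur number have depth $2^{\Omega(\sqrt k)}$, and that backtracking over colors takes doubly exponential time, even with symmetry breaking.
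\end{abstract}

\section{Introduction}

More than a hundred years ago, Schur~\cite{Schur} proved that the positive integers cannot be split into finitely many classes that all avoid the equation $a+b=c$. The \emph{Schur number} $S(k)$ is the length of the longest initial interval for which $k$ classes suffice. The last value to be determined was $S(5)=160$. Heule~\cite{Heule} obtained it by a satisfiability (SAT) computation whose proof takes two petabytes, and he suggested that $S(6)$ may be out of reach of computation altogether.

A search for an upper bound on $S(k)$ is adaptive: it picks a number, tries each color for it, and lets the outcome decide which number comes next. For two colors this works well. Start with $1$ and $2$, which need different colors. The color of $4$ is then forced, and so is that of $3$, and no color remains for $5$. Could a well-designed heuristic keep every branch short for all $k$, perhaps by jumping to numbers far beyond $S(k)$? We prove that it cannot.

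\begin{theorem}\label{thm:det}
Let $k\ge2$ and $N>S(k)$. Every deterministic algorithm that finds a monochromatic solution of $a+b=c$ in every $k$-coloring of $\{1,\dots,N\}$ queries more than
\[
w(k):=2^{\lfloor(\sqrt k-1)/2\rfloor}
\]
numbers in the worst case.
\end{theorem}

One might try to prove this by exhibiting a random coloring in which solutions are well hidden. Our second result shows that for large $N$ there is no such coloring.

\begin{theorem}\label{thm:rand}
There are a constant $C$ and a randomized algorithm with the following property. Given query access to any $k$-coloring of $\{1,\dots,N\}$ with $N\ge 2^{Ck^{22}}$, it makes at most $Ck^{34}$ queries and finds a monochromatic solution of $a+b=c$ with probability at least $3/4$.
\end{theorem}

Theorem~\ref{thm:rand} counts queries, not running time, and we have not optimized its exponents. In summary, the contributions are these:
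\begin{itemize}
\item We give an online algorithm that colors any $w$ adaptively chosen integers with $O(\log^2w)$ colors and no monochromatic $a+b=c$.
\item We derive lower bounds for resolution depth and for partitions into easy subproblems. They hold for every $N$ and in the presence of symmetry breaking.
\item We show that Schur's theorem has polynomial randomized query complexity, whereas Ramsey's theorem for triangles does not.
\end{itemize}
These results concern the cost of search. They fall short of the main open question, the growth rate of $S(k)$, and they do not bound the size of general resolution proofs.

\section{Schur Numbers and Search}

The bounds recorded in~\cite{HLPP} are $380^{k/5}\ll S(k)\le(e-1/6)\,k!$, and it was recently shown that $S(6)\ge537$~\cite{CZL}. The upper bound comes from $S(k)\le R_k(3)-2$, where $R_k(3)$ is the $k$-color Ramsey number of the triangle. The Ramsey numbers are now known to grow superexponentially; see~\cite{Steiner} and the references there. Since Theorem~\ref{thm:det} holds for all $N$, it does not depend on the true value of $S(k)$.

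The closest earlier lower bounds concern Ramsey's theorem. Krishnamurthy and Moll~\cite{KM}, Kraj\'{\i}\v{c}ek~\cite{Krajicek}, and Pudl\'ak~\cite{Pudlak} bounded the complexity of its propositional proofs, and Komargodski, Naor, and Yogev~\cite{KNY} studied the associated search problem. For graphs, an adversary can map the vertices seen so far into a small good coloring. This has no direct counterpart for integers, where the algorithm exploits additive relations between its queries. We know of no earlier superpolynomial lower bound for the Schur search problem.

For queries that are fixed in advance, an exponential bound follows from the random dilation argument of Erd\H{o}s~\cite{Erdos}. We combine that argument with a doubling scheme in the spirit of the logarithmic method of Bentley and Saxe~\cite{BS}. The game we use is the arithmetic analogue of the online Ramsey game~\cite{Conlon}.

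The proof of Theorem~\ref{thm:rand} is an energy increment argument in the tradition of Roth~\cite{Roth} and Bourgain~\cite{Bourgain}. Fourier methods have been applied to Schur-type equations by Green~\cite{Green} and by Cwalina and Schoen~\cite{CS}. The point here is that the iteration can be steered by polynomially many samples. Gaps between deterministic and randomized search were studied by Lov\'asz, Naor, Newman, and Wigderson~\cite{LNNW}, and total search problems with efficient randomized algorithms by Fleming et al.~\cite{TFZPP}. Our two theorems show that Schur's theorem itself exhibits such a gap.

\section{Technical Background}

\paragraph{Triples and queries.}
A \emph{Schur triple} consists of positive integers $a,b,c$ with $a+b=c$, where $a=b$ is allowed. A set is \emph{sum-free} if it contains no Schur triple. A coloring of a set of positive integers is \emph{valid} if all its color classes are sum-free. A \emph{query} returns the color of one number. If $x$, $y$, and $x+y$ are nonzero integers, then their absolute values form a Schur triple in some order.

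\paragraph{The online game.}
In each round, \emph{Builder} names a new positive integer and \emph{Painter} gives it a permanent color. Painter \emph{survives} $w$ rounds if she has a strategy that keeps the coloring valid for $w$ rounds against every Builder.

\paragraph{Fourier analysis.}
Let $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the nearest integer. We use the Herglotz--Bochner theorem: for every positive definite function $R$ on $\Z^d$ there is a nonnegative measure $\sigma$ on $\T^d$, of total mass $R(0)$, with $R(y)=\int e(\xi\cdot y)\,d\sigma(\xi)$.

\section{Online Coloring}

A few new colors can separate the future of the game from its past. After that, all old colors can be used again.

\begin{example}
Suppose that Painter has colored $1$ red and $2$ blue. None of these numbers, their sums, or their nonzero differences is a multiple of $5$. She opens two new colors, one for later numbers congruent to $\pm1$ modulo $5$ and one for those congruent to $\pm2$. Both classes are sum-free. On the multiples of $5$, red and blue are now as good as unused.
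\end{example}

Builder can rule out every small modulus with a single number, so in general we use rotations. For irrational $\theta$, let
\[
X_\theta=\{x\ge1:\|\theta x\|>1/3\},\qquad
Y_\theta=\{x\ge1:1/6<\|\theta x\|<1/3\}.
\]
Both sets are sum-free. If $x,y\in X_\theta$, then $\theta x$ and $\theta y$ lie in $(1/3,2/3)$ modulo $1$, so $\|\theta(x+y)\|<1/3$. If $x,y\in Y_\theta$, then their residues lie in $\pm(1/6,1/3)$. Thus $\|\theta(x+y)\|$ exceeds $1/3$ when the signs agree and is below $1/6$ when they differ. As $\theta$ is irrational, every positive integer outside $X_\theta\cup Y_\theta$ satisfies $\|\theta x\|<1/6$.

\begin{lemma}[after Erd\H{o}s~\cite{Erdos}]\label{lem:cover}
If $W$ is a set of fewer than $(3/2)^m$ positive integers, then $W\subseteq X_{\theta_1}\cup\dots\cup X_{\theta_m}$ for some irrationals $\theta_1,\dots,\theta_m$. In particular, $W$ has a valid $m$-coloring.
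\end{lemma}

\begin{proof}
Choose the $\theta_i$ independently and uniformly in $[0,1]$. They are irrational almost surely. A fixed positive integer lies in $X_{\theta_i}$ with probability $1/3$, so the expected number of uncovered elements is $(2/3)^m|W|<1$.
\end{proof}

\begin{lemma}\label{lem:double}
If Painter survives $w$ rounds with $k$ colors and $(3/2)^m>w^2+w$, then she survives $2w$ rounds with $k+2m$ colors.
\end{lemma}

\begin{proof}
Painter follows her $k$-color strategy for $w$ rounds. Let $U$ be the set of numbers named so far, and let
\[
W=U\cup\{u+u':u,u'\in U\}\cup\{u-u':u,u'\in U,\ u>u'\}.
\]
Then $|W|\le w^2+w$. She takes $\theta_1,\dots,\theta_m$ from Lemma~\ref{lem:cover} and sets
\[
B=\{x\ge1:\|\theta_ix\|<1/6\text{ for all }i\}.
\]
If $x$ is an element of $B$, or a sum or difference of two elements of $B$, then $\|\theta_ix\|<1/3$ for all $i$. Hence no such $x$ lies in $W$.

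In the next $w$ rounds, a number outside $B$ lies in one of the $2m$ sum-free sets $X_{\theta_i}$, $Y_{\theta_i}$. It receives a new color reserved for that set. A number in $B$ is passed to a fresh copy of the $k$-color strategy, which uses the \emph{same} $k$ colors as before and sees at most $w$ numbers.

The new colors are sum-free. Consider a monochromatic Schur triple in an old color. Each of its three entries comes from the first phase and lies in $U$, or comes from the second phase and lies in $B$. They cannot all come from one phase, because both copies of the strategy survive. If two entries come from the first phase, then the third lies in $W\cap B$, which is empty. If two come from the second phase, then the third is an element of $U\subseteq W$ that is a sum or difference of two elements of $B$. This is impossible too.
\end{proof}

\begin{proposition}\label{prop:painter}
With $k$ colors, Painter survives $w(k)$ rounds.
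\end{proposition}

\begin{proof}
We show that $(2j+1)^2$ colors suffice for $2^j$ rounds. For $j=0$ this is trivial. For $w=2^j$ we have $w^2+w\le2^{2j+1}<(3/2)^{4j+4}$. So Lemma~\ref{lem:double} applies with $m=4j+4$, and $(2j+1)^2+2m=(2j+3)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose that an algorithm always stops within $w(k)$ queries, and let Painter answer them. The queried numbers contain no monochromatic triple. So the output triple either is not monochromatic or contains an unqueried number. In the latter case, extend the coloring so that this number differs in color from another member of the triple. In both cases the algorithm errs on a coloring that agrees with all the answers.
\end{proof}

\section{Partitioning}

We now apply this to the formula $F^k_N$ of~\cite{Heule}, which is satisfiable exactly when $S(k)\ge N$. Its variable $v^i_x$ says that number $x$ has color $i$. Its clauses say that each number has at least one color, that each number has at most one color, and that no Schur triple is monochromatic.

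Cube-and-conquer solvers~\cite{HKWB} split a formula along a tree and refute the subproblems at the leaves. We consider two kinds of trees. A \emph{variable tree} branches on a Boolean variable at each inner node. A \emph{number tree} branches on the $k$ colors of a number that has not been colored on the path to that node. The decisions on the path to a leaf form its \emph{cube}. We call the cube \emph{$s$-easy} if it contradicts a set of clauses of $F^k_N$ that together mention at most $s$ numbers. This holds, for instance, if the subproblem has a refutation that uses at most $s/3$ clauses of $F^k_N$.

\begin{theorem}\label{thm:sat}
Let $k\ge3$, $N>S(k)$, $\kappa=\lfloor k/3\rfloor$, and $s<(3/2)^\kappa$.
\begin{enumerate}
\item Every resolution refutation of $F^k_N$ has depth greater than $w(k)$.
\item Every variable tree whose cubes are all $s$-easy has depth greater than $w(\kappa)$.
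\item Every number tree whose cubes are all $s$-easy has at least $2^{w(\kappa)}$ leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, walk from the empty clause towards the axioms. At each resolution step, let Painter color the number of the resolved variable, unless it already has a color. Then move to the premise that is falsified by the current coloring. If the depth is at most $w(k)$, the walk ends at a clause of $F^k_N$ that is falsified by a valid partial coloring. No such clause exists.

For the other claims, let Painter play with $\kappa$ colors, and represent each of them by two of the $k$ available colors. Whichever representative is used for each number, the coloring stays valid. At least $\kappa$ colors remain unused.

Follow her answers down the tree, and suppose that a leaf is reached after at most $w(\kappa)$ decisions. Take any set of clauses that mention at most $s$ numbers. By Lemma~\ref{lem:cover}, those of the numbers that are still uncolored have a valid coloring with the unused colors. The combined coloring is valid and satisfies both the cube and the clauses. So the cube is not $s$-easy.

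This proves the second claim. In a number tree, each of the first $w(\kappa)$ decisions can be answered by either representative. This gives $2^{w(\kappa)}$ distinct nodes at depth $w(\kappa)$, and each has a leaf below it.
\end{proof}

\subsection{Symmetry Breaking}

The color symmetry is usually removed by requiring that the colors first appear in the order $1,\dots,k$. The corresponding clauses are $(v^i_1\lor\dots\lor v^i_x\lor\overline v^{\,i+1}_{x+1})$ for $1\le i<k$ and $0\le x<N$. They make little difference to the bounds above.

Let $m=\lceil\log_2(k+1)\rceil$. For $0\le j<m$, use one color for the odd multiples of $2^j$. There are $2^m-1-m\ge k-m$ numbers below $2^m$ that are not powers of two. Recolor $k-m$ of them, one with each of the remaining colors. Now all $k$ colors appear below $2^m$. After renaming them in order of appearance, every symmetry-breaking clause is satisfied, however the multiples of $2^m$ are colored.

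A recolored number $u$ cannot form a Schur triple with multiples of $2^m$, since $2^m$ divides neither $u$ nor $2u$. Painter may therefore use the last $k-m$ colors freely on the multiples of $2^m$, and answer for all other numbers by the fixed coloring. Theorem~\ref{thm:sat} thus holds for the extended formula, with $k-m$ in place of $k$.

\section{Random Queries}

The algorithm for Theorem~\ref{thm:rand} works through a sequence of shrinking boxes. In each box it samples a popular color and that color's large Fourier coefficients. It then passes to a smaller box on which the corresponding characters are almost constant. When a color is popular again, either a random triple is monochromatic with noticeable probability, or the color's energy increases.

\subsection{Boxes}

Set
\[
\eta=\frac1{192k^4},\qquad T=66k^4,\qquad r=\frac{32}{\eta^2}+1,\qquad d=C_0k^{17},
\]
\[
\Lambda=\frac{32d^2}{\eta^2},\qquad M_j=4\Lambda^{T-j},\qquad L=\lfloor r\log_2M_0\rfloor+1,\qquad d_j=d-jL.
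\]
We have $TL=O(k^{16}\log(2dk))$, so we can fix an absolute integer constant $C_0$ for which $d>TL$.

Box $j$ is $V_j=\{0,\dots,M_j-1\}^{d_j}$. Let $\mu_j$ be the distribution of $u-u'$ for independent uniform $u,u'\in V_j$. Its Fourier transform is
\[
D_j(\xi)=\E_{y\sim\mu_j}e(\xi\cdot y)=\bigl|\E_{u\in V_j}e(\xi\cdot u)\bigr|^2\in[0,1].
\]

Vectors are turned into numbers by homomorphisms $\ell_j:\Z^{d_j}\to\Z$. Put $P=4M_0$ and $\ell_0(y)=\sum_{l=1}^dy_lP^{l-1}$. The algorithm will choose $d_j\times d_{j+1}$ matrices $A_j$ with entries in $\{0,\pm1\}$ and linearly independent columns, and set $\ell_{j+1}=\ell_j\circ A_j$. For $i\le j$, write $A_{ij}=A_i\cdots A_{j-1}$. Then
\begin{equation}\label{eq:norm}
\|A_{ij}y\|_\infty\le d^{\,j-i}\|y\|_\infty .
\end{equation}

Let $\chi$ be the given coloring. The \emph{color} of $y\in\Z^{d_j}$ is $\chi(|\ell_j(y)|)$, and $y$ has no color if $\ell_j(y)=0$. By \eqref{eq:norm}, $A_{0j}$ maps each unit vector to a nonzero vector with entries of absolute value less than $P$. So $\ell_j$ is nonzero on each unit vector, and $y\sim\mu_j$ has no color with probability at most $1/M_j\le1/4$.

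Also by \eqref{eq:norm}, $\|A_{0j}y\|_\infty\le M_0$ on the support of $\mu_j$. Every query below is the absolute value of a number $\ell_j(y)$ with $y$ in this support, or of a sum of two such numbers. All queries are therefore at most $P^d=2^{O(k^{21}\log 2k)}$.

\subsection{The Algorithm}

Let $n=\lceil256\eta^{-2}(d\ln(128dM_0/\eta)+\ln(32kT))\rceil$. For $j=0,\dots,T-1$, stage $j$ consists of four steps.

\paragraph{Sample.}
Draw $y_1,\dots,y_n$ independently from $\mu_j$ and query their colors. Let $c_j$ be a most frequent color. Let $\tilde g(\xi)$ be $1/n$ times the sum of $e(\xi\cdot y_t)$ over the samples of color $c_j$.

\paragraph{Test.}
If $c_j$ was chosen at an earlier stage, let $i$ be the first such stage. Draw $n$ fresh independent pairs $z\sim\mu_i$, $y\sim\mu_j$. If for some pair the numbers $\ell_i(z)$, $\ell_j(y)$, and $\ell_i(z)+\ell_j(y)$ are nonzero and their absolute values all have color $c_j$, output this triple and stop.

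\paragraph{Select.}
Greedily choose a maximal set $\Xi\subseteq\{\xi:|\tilde g(\xi)|\ge\eta/2\}$ such that $D_j(\xi-\xi')\le\eta^2/32$ for distinct $\xi,\xi'\in\Xi$. Give up if $|\Xi|$ exceeds $r-1$. Otherwise add $0$ to $\Xi$.

\paragraph{Shrink.}
Choose $A_j$ so that each of its columns $t$ satisfies $\|\xi\cdot t\|\le1/M_0$ for all $\xi\in\Xi$.

\medskip
The last step is always possible. Take any $L$ coordinates. Since $2^L>M_0^r$, two zero-one vectors supported on them have inner products with the elements of $\Xi$ that lie in the same cell of side $1/M_0$ of $\T^{\Xi}$. Their difference is a suitable nonzero column. Discard one coordinate in its support and repeat with the remaining coordinates. This yields $d_j-L$ columns, which are independent because they are in triangular form.

The algorithm makes at most $4nT=O(k^{33}\log 2k)$ queries, and any output is a monochromatic Schur triple.

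\section{Correctness}

It remains to show that the algorithm produces an output with probability at least $3/4$.

\paragraph{Accuracy of the Samples.}
At stage $j$, let
\[
g_c(\xi)=\E_{y\sim\mu_j}\,\mathbf 1[y\text{ has color }c]\;e(\xi\cdot y).
\]
If the stage includes a test, let $p_j$ be the probability that a single pair succeeds. Call the stage \emph{faulty} if the sample average for some $g_c(\xi)$ is off by more than $\eta/4$, or if $p_j>\eta$ and the test finds nothing.

Consider the grid of spacing $\eta/(128dM_0)$ in $\T^{d_j}$. Moving $\xi$ to a nearest grid point changes $g_c(\xi)$ and its sample average by at most $\eta/16$ each. By Hoeffding's inequality for the real and imaginary parts, the error at a given grid point exceeds $\eta/8$ with probability at most $4\exp(-n\eta^2/256)$. A union bound over the colors and grid points shows that some estimate fails with probability at most $1/(8T)$. If $p_j>\eta$, the test finds nothing with probability at most $e^{-\eta n}\le1/(8T)$.

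These bounds hold conditionally on all earlier stages. So with probability at least $3/4$, no stage is faulty. Assume from now on that this is the case, and write $g=g_{c_j}$ at stage $j$. Some color has probability at least $3/(4k)$ under $\mu_j$, so
\begin{equation}\label{eq:dense}
g(0)\ge\frac3{4k}-\frac\eta2\ge\frac1{2k}.
\end{equation}

The algorithm does not give up. Indeed, suppose that $q$ frequencies have been selected. Each has $|g(\xi)|\ge\eta/4$. For suitable unit complex numbers $a_\xi$, the Cauchy--Schwarz inequality gives
\[
\Bigl(\frac{q\eta}4\Bigr)^2\le\Bigl|\sum_\xi a_\xi g(\xi)\Bigr|^2
\le\E_{y\sim\mu_j}\Bigl|\sum_\xi a_\xi e(\xi\cdot y)\Bigr|^2
\le q+\frac{q^2\eta^2}{32}.
\]
Hence $q\le32/\eta^2=r-1$.

\paragraph{The Next Box.}
Define
\[
\Theta=\{\xi\in\T^{d_j}:|g(\xi)|\ge\eta\text{ or }D_j(\xi)\ge\eta\},\qquad
D^*(\xi)=\E_{y\sim\mu_{j+1}}e(\xi\cdot A_jy).
\]
The function $D^*$ is a squared absolute value, so it is nonnegative. We claim that
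\begin{equation}\label{eq:flat}
D^*(\xi)\ge1-\eta\qquad\text{for all }\xi\in\Theta .
\end{equation}

Let $\xi\in\Theta$. There is $\xi'\in\Xi$ with $D_j(\xi-\xi')>\eta^2/32$. This follows from maximality if $|g(\xi)|\ge\eta$, and otherwise we take $\xi'=0$. Now $D_j(\zeta)$ is a product of factors, the $l$th of which is at most $\min\{1,(2M_j\|\zeta_l\|)^{-2}\}$. So every coordinate of $\xi-\xi'$ is within $3/(\eta M_j)$ of an integer. Each column $t$ of $A_j$ thus satisfies
\[
\|\xi\cdot t\|\le\frac1{M_0}+\frac{3d}{\eta M_j}\le\frac{4d}{\eta M_j}.
\]
On the support of $\mu_{j+1}$, this gives $\|\xi\cdot A_jy\|\le4d^2/(\eta\Lambda)=\eta/8$. Since $\cos2\pi x\ge1-2\pi\|x\|$, the claim follows.

\paragraph{Energy.}
Let color $c$ be chosen for the first time at stage $i$. We call it \emph{active} at all stages $j>i$. For $u'\in V_i$, let $f_{u'}$ be the indicator function on $\Z^{d_i}$ of those $u\in V_i$ for which $u-u'$ has color $c$. Define
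\[
R(y)=\E_{u'\in V_i}\frac1{|V_i|}\sum_uf_{u'}(u)f_{u'}(u+y),\qquad
E_j(c)=\E_{y\sim\mu_j}R(A_{ij}y).
\]
The function $R$ is an average of autocorrelations, so it is positive definite. Moreover,
\begin{equation}\label{eq:R}
0\le R(y)\le\Pr_{z\sim\mu_i}[\,z\text{ and }z+y\text{ have color }c\,].
\end{equation}

We claim that
\begin{equation}\label{eq:energy}
\frac1{8k^2}\le E_j(c)\le1\qquad\text{for all }j>i.
\end{equation}
The upper bound follows from \eqref{eq:R}. For the lower bound, put $F_{u'}(v)=\E_{u\in V_j}f_{u'}(v+A_{ij}u)$. Expanding the square shows that
\[
E_j(c)=\E_{u'}\frac1{|V_i|}\sum_vF_{u'}(v)^2 .
\]
By \eqref{eq:norm}, $\|A_{ij}u\|_\infty\le dM_i/\Lambda$ for $u\in V_j$. So $F_{u'}$ is supported on at most $|V_i|(1+2d/\Lambda)^d\le2|V_i|$ points. Write $\sum_vF_{u'}(v)=\sum_uf_{u'}(u)=\alpha_{u'}|V_i|$. The Cauchy--Schwarz inequality gives $E_j(c)\ge\frac12\E\alpha_{u'}^2$. By \eqref{eq:dense} at stage $i$, we have $\E\alpha_{u'}\ge1/(2k)$, and \eqref{eq:energy} follows.

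\paragraph{The Increment.}
Fix a stage $j$ and an active color $c$. The function $y\mapsto R(A_{ij}y)$ is positive definite on $\Z^{d_j}$. Let $\sigma$ be its spectral measure, whose mass is at most $1$. Then $E_j(c)=\int D_j\,d\sigma$ and $E_{j+1}(c)=\int D^*\,d\sigma$. By \eqref{eq:flat},
\begin{equation}\label{eq:next}
E_{j+1}(c)\ge\sigma(\Theta)-\eta .
\end{equation}
Since $D_j\le1$ on $\Theta$ and $D_j<\eta$ elsewhere, we have $E_j(c)\le\sigma(\Theta)+\eta$. So every active color satisfies
\begin{equation}\label{eq:loss}
E_{j+1}(c)\ge E_j(c)-2\eta .
\end{equation}

Now suppose that $c=c_j$ and that the test finds nothing. The stage is not faulty, so $p_j\le\eta$. By \eqref{eq:R},
\[
\int g\,d\sigma=\E_{y\sim\mu_j}\mathbf 1[y\text{ has color }c]\,R(A_{ij}y)\le p_j\le\eta .
\]
The function $D_j-g$ is the Fourier transform of the restriction of $\mu_j$ to the vectors that do not have color $c$. By \eqref{eq:dense}, $|D_j-g|\le1-1/(2k)$ everywhere. Outside $\Theta$ we have $|D_j-g|\le2\eta$. Therefore
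\[
E_j(c)-\eta\le\int(D_j-g)\,d\sigma\le\Bigl(1-\frac1{2k}\Bigr)\sigma(\Theta)+2\eta .
\]
As $E_j(c)\ge3\eta$, this gives $\sigma(\Theta)\ge(1+\frac1{2k})(E_j(c)-3\eta)$. Together with \eqref{eq:energy} and \eqref{eq:next}, we obtain
\begin{equation}\label{eq:gain}
E_{j+1}(c)\ge E_j(c)+\frac1{16k^3}-6\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Suppose that no stage is faulty and that the algorithm completes all $T$ stages without output. Let $\Phi_j$ be the sum of $E_j(c)$ over the active colors. Then $\Phi_0=0$ and $\Phi_T\le k$.

At most $k$ stages choose a new color. By \eqref{eq:loss}, each of them lowers $\Phi$ by at most $2\eta k$. By \eqref{eq:loss} and \eqref{eq:gain}, every other stage raises $\Phi$ by at least $1/(16k^3)-6\eta k=1/(32k^3)$. Hence
\[
\Phi_T\ge\frac{T-k}{32k^3}-2\eta k^2\ge\frac{65k}{32}-1>k,
\]
a contradiction. So the algorithm succeeds whenever no stage is faulty. The bounds on the number and size of the queries were established above.
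\end{proof}

\subsection{Comparison with Ramsey's Theorem}

The standard collision argument shows that Theorem~\ref{thm:rand} has no analogue for graphs. Let $m=R_k(3)-1\ge2^k$, and fix a $k$-coloring of the edges of $K_m$ without a monochromatic triangle. Map the vertices of an arbitrarily large complete graph independently and uniformly to those of $K_m$. Give each edge the color of its image, or color $1$ if both ends have the same image. Every monochromatic triangle then contains two vertices with the same image.

An algorithm with $q$ edge queries touches at most $2q+3$ vertices, including those in its output. The image of each newly touched vertex is uniform and independent of the past. The algorithm therefore succeeds with probability at most $(2q+3)^2/(2m)$, and success probability $1/2$ requires $q\ge(\sqrt m-3)/2$. For randomized search, the usual reduction from Schur's theorem to Ramsey's theorem thus turns an easy problem into an exponentially hard one.

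\section{Conclusions and Future Work}

We showed that a monochromatic Schur triple can be found with $k^{O(1)}$ random queries once the interval has length $2^{k^{O(1)}}$, while deterministic search needs $2^{\Omega(\sqrt k)}$ queries for every length. As a consequence, no choice of splitting heuristic makes backtracking over colors run in less than doubly exponential time.

Two questions remain. First, the deterministic query complexity for large $N$ lies between $w(k)$ and $S(k)+1$, and we do not know whether the square root in the exponent of $w(k)$ can be removed. Second, Theorem~\ref{thm:sat} bounds the depth of variable trees and of resolution proofs, but not their size. Our Painter needs unused colors in reserve, and a prover that reuses learned clauses or excludes colors one at a time may exhaust them. A strategy that works without such a reserve would be the natural route to a doubly exponential lower bound for clause-learning solvers.

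\end{document}
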